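\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,hyperfootnotes=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Pb}{\overline\Phi}
\allowdisplaybreaks

\title{The Optimal Nonuniform Berry--Esseen Bound\\
Beyond Eight Standard Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $x$ with $|x|\ge8$, we determine the smallest constant $K(x)$ such
that the normal approximation error at $x$ is at most $K(x)$ times the Lyapunov
ratio, for any number of independent summands with arbitrary laws. It equals
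$|x|\{1-(1+x^2)\Phi(-|x|)\}/(1+x^4)$, and the only extremizer is a single
two-point summand. The same constant is valid with truncated third moments, so
finite variances suffice. Consequently, on $|x|\ge8$ the inequalities of Nagaev,
Bikelis and Petrov hold with the optimal constant $1$ when their weights are
written in terms of $|x|$.
\end{abstract}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 Mathematics Subject Classification.}
Primary 60F05; Secondary 60E15.}
\endgroup

\noindent\textbf{Keywords:} Berry--Esseen inequality; Bikelis inequality;
Extremal distributions; Nonuniform bounds; Normal approximation; Optimal
constants.

\section{Introduction}\label{sec:introduction}

Let $X_1,\ldots,X_n$ be independent real random variables with mean zero and
$\sum_i\EE X_i^2=1$. Put $S=X_1+\cdots+X_n$, $L_r=\sum_i\EE|X_i|^r$ and
\[
 \Delta(x)=\max\bigl\{|\PP(S\le x)-\Phi(x)|,\ |\PP(S<x)-\Phi(x)|\bigr\},
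\]
where $\Phi$ is the standard normal distribution function. The nonuniform
Berry--Esseen theorem of Nagaev~\cite{Nagaev1965} and Bikelis~\cite{Bikelis1966}
states that
\begin{equation}\label{eq:nonuniform}
 \Delta(x)\le C\,\frac{L_3}{1+|x|^3},\qquad x\in\R,
\end{equation}
for an absolute constant $C$. Much less is known about this constant than about
its uniform counterpart. Shevtsova~\cite{Shevtsova2013} obtained $C\le21.82$,
and $C\le17.36$ for identically distributed summands. In the other direction,
Pinelis~\cite{Pinelis2013} showed with one two-point summand that $C>1.0135$.
Lower bounds under weaker moment assumptions are given in~\cite{Shevtsova2020}.

The bound \eqref{eq:nonuniform} is designed for large $|x|$, and one can ask
for the best coefficient of $L_3$ at each such point. Earlier answers are
asymptotic. Chistyakov~\cite{Chistyakov1990} showed that the coefficient cannot
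be smaller than $(1-o(1))|x|^{-3}$ as $|x|\to\infty$. For identically
distributed summands, Nikulin~\cite{Nikulin2010} and Nefedova and
Shevtsova~\cite{NefedovaShevtsova2013} obtained upper bounds of the form
$(1+o(1))|x|^{-3}$.

For the uniform inequality, He and Cheng~\cite{HeCheng2026} recently passed from
an asymptotic constant to an exact bound. They proved that Esseen's constant is
valid for identically distributed summands once
$n\ge2\lceil\exp(10^{17})\rceil$. We make the corresponding step for the
nonuniform inequality, with a threshold on $|x|$ and no condition on $n$ or on
the summand laws. We also find the optimal coefficient at every point of this
range.

\begin{theorem}\label{thm:main}
Let $|x|\ge8$, and put
\begin{equation}\label{eq:K}
 K(x)=\frac{|x|\,\{1-(1+x^2)\Phi(-|x|)\}}{1+x^4}.
\end{equation}
For every $n\ge1$ and all independent mean-zero $X_1,\ldots,X_n$ with total
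variance one,
\begin{equation}\label{eq:main}
 \Delta(x)\le K(x)\sum_{i=1}^n\EE\min\{|X_i|^3,\ |x|X_i^2\}\le K(x)L_3 .
\end{equation}
The first inequality is an equality if and only if one summand takes just the
two values $x$ and $-1/x$ and all other summands vanish almost surely. In that
case $\Delta(x)=K(x)L_3$.
\end{theorem}

Since $K(x)<|x|^{-3}$, the theorem improves the general bound
of~\cite{Shevtsova2013} by a factor greater than $21$ throughout $|x|\ge8$. The
first bound in \eqref{eq:main} has the truncated form introduced by
Bikelis~\cite{Bikelis1966}. It therefore also covers the moment conditions of
Petrov~\cite{Petrov1979}.

\begin{corollary}\label{cor:moments}
Let $q$ be an even function such that $q(t)$ and $t/q(t)$ are positive and
nondecreasing on $(0,\infty)$. For $|x|\ge8$,
\begin{equation}\label{eq:petrov}
 \Delta(x)\le\frac{\sum_i\EE X_i^2q(X_i)}{x^2q(x)},
 \qquad\text{and in particular}\qquad
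 \Delta(x)\le\frac{L_r}{|x|^r}\quad(2\le r\le3).
\end{equation}
For each $r$, the constant $1$ in the last bound is optimal. It remains optimal
if $8$ is increased and the summands are identically distributed with any fixed
$n$.
\end{corollary}

The theorem does not determine the constant $C$ in \eqref{eq:nonuniform}, and it
does not settle the uniform conjecture studied in~\cite{HeCheng2026}.
Pinelis's number $1.0135\ldots$ is the maximum of $(1+x^3)K(x)$ over $x>0$. It
is reached near $x=3.4$, which is outside our range. The value $8$ is chosen to
keep the numerical estimates short, but some threshold is necessary. At
$x=\sqrt2$, two symmetric summands with values $\pm1/\sqrt2$ give
$\Delta(x)/L_3=0.242\ldots$, whereas $K(\sqrt2)=0.216\ldots$.

\section{Proof Sketch}\label{sec:sketch}

By reflection, take $x\ge8$, and let $B$ be the sum of truncated moments in
\eqref{eq:main}. When $B$ is very small, an exponential change of measure gives
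the theorem with room to spare. In the remaining range we prove
\begin{equation}\label{eq:goal}
 (x^3+x^{-1})\,\PP(S\ge x)\le B .
\end{equation}
This inequality has no Gaussian term, and the two-point law of
Theorem~\ref{thm:main} makes it an equality. Together with Cantelli's inequality
it gives \eqref{eq:main}. Its proof has three parts.

\subsection{Removing the large summands}

\textbf{We first show that sums with no term above $x/3$ use only part of the
available moment, and none of the moment of the negative values.}

This is an exponential Markov bound. We measure the variance of each summand
about its conditional mean below $x/3$. The error term then vanishes at the
extremal law.

\subsection{Completing a large summand}

\textbf{We next bound the probability that the other summands carry a value
$y>x/3$ to the threshold.}

To obtain constant $1$, this probability should be at most about $(y/x)^3$.
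That can fail when $x-y$ is of order $1/x$, because the rest of the sum may
exceed $x-y$ with probability very close to one. Since the rest has mean zero,
it must then take large negative values on a rare event. We show that the
resulting negative third moments pay for the excess. They also leave a gain
proportional to the variance of the other summands.

\subsection{A dominant summand}

\textbf{That gain proves \eqref{eq:goal} unless one summand carries more than
three quarters of the variance. For such a summand we use a pointwise
majorant.}

The majorant is the truncated cube plus a quadratic polynomial, chosen so that
nothing is lost at $x$ and $-1/x$. Its form is suggested by the support contact
identities of He and Cheng~\cite{HeCheng2026}. We verify the pointwise
inequality directly, so the existence of a maximizer is not needed.

Section~\ref{sec:small} treats very small $B$. Sections~\ref{sec:nolarge},
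\ref{sec:large} and~\ref{sec:completion} carry out the three parts above.

\section{Notation and related works}\label{sec:notation}

\subsection{Notation}

Fix $x\ge8$. Write $\Pb=1-\Phi$, $y_\pm=\max(\pm y,0)$, and
\begin{gather*}
 \psi(y)=\min\{|y|^3,xy^2\},\qquad B=\sum_i\EE\psi(X_i),\qquad
 T=x^3+x^{-1},\qquad a=x/3,\\
 \sigma_i^2=\EE X_i^2,\qquad s_i^2=1-\sigma_i^2,\qquad
 g_i(y)=\PP(S-X_i\ge x-y).
\end{gather*}
We use two small quantities,
\[
 \omega=21x^3e^{-x^2/2},\qquad B_0=4x^4\omega=84x^7e^{-x^2/2}.
\]
They satisfy
\begin{equation}\label{eq:numbers}
 x^3\omega<10^{-7},\qquad B_0<2.3\cdot10^{-6},\qquad
 x^3B_0<0.002,\qquad e^xB_0<0.007 .
\end{equation}
Each left side decreases on $[8,\infty)$, so it suffices to check these bounds
at $x=8$. The same applies to the other numerical bounds in $x$ below.

\subsection{Classical bounds}

We use three known inequalities. Cantelli's inequality states that
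$\PP(W\ge t)\le1/(1+t^2)$ if $\EE W=0$, $\EE W^2\le1$ and $t>0$. Equality forces
$W$ to take only the values $t$ and $-1/t$. For independent mean-zero summands
with total variance one, we also have
\begin{equation}\label{eq:uniform}
 \sup_t\Delta(t)\le0.56\,L_3,\qquad
 \sup_t\Delta(t)\le4.1\sum_i\EE\min\{X_i^2,|X_i|^3\}.
\end{equation}
The first bound is due to Shevtsova~\cite{Shevtsova2013}, and the second to Chen
and Shao~\cite{ChenShao2001}.

\subsection{Further background}

For every level $b$, independence and a union bound give
\begin{equation}\label{eq:split}
 \PP(S\ge x)\le\PP\bigl(S\ge x,\ \max_iX_i\le b\bigr)
 +\sum_i\EE[g_i(X_i);\,X_i>b].
\end{equation}
Splitting according to the largest summand, and bounding the first term
exponentially, is the method of Fuk and Nagaev~\cite{FukNagaev1971}.
Section~\ref{sec:small} uses Cram\'er's change of measure in the standard way.

If $W=\sum_jX_j$ is a sum of independent mean-zero variables with finite
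variances and $f$ is Lipschitz, then
\begin{equation}\label{eq:stein}
 \EE Wf(W)=\sum_j\EE\bigl[X_j\{f(V_j+X_j)-f(V_j)\}\bigr],\qquad V_j=W-X_j .
\end{equation}
This is the basic identity of Stein's method. Its use with a clipped linear
function, as in Lemma~\ref{lem:negative}, comes from the concentration argument
of Chen and Shao~\cite{ChenShao2001}.

\section{Very small moment sums}\label{sec:small}

In this range the Gaussian tail has to be retained, and both signs of the error
must be estimated.

\begin{proposition}\label{prop:small}
If $B\le B_0$, then $\Delta(x)\le\{1-1/(2x)\}\,B/x^3$.
\end{proposition}

\begin{proof}
Put
\[
 \ell_i=\EE\min\{X_i^2,|X_i|^3\},\qquad \ell=\sum_i\ell_i\le B,\qquad
 \tau_i=e^x\ell_i,\qquad \tau=e^x\ell<0.007 .
\]
Splitting $\EE X_i^2$ at $|X_i|=1$ gives
$\sigma_i^2\le\ell_i^{2/3}+\ell_i\le2\ell_i^{2/3}$. Hence
\begin{equation}\label{eq:sigma}
 x^4\sigma_i^4\le4x^4e^{-x}B_0^{1/3}\tau_i\le\tau_i/10,
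 \qquad x^2\sigma_i^2<0.027 .
\end{equation}

\textbf{Tilt the truncated summands.}
Let $Y_i=X_i\ind_{\{|X_i|\le1\}}$, $Y=\sum_iY_i$ and
$M_{i,k}=\EE Y_i^ke^{xY_i}$. Use the exponential series on $\{|X_i|\le1\}$, the
bound $|X_i|\le X_i^2$ on its complement, and $\EE X_i=0$. This shows that each
of
\[
 |M_{i,0}-1-x^2\sigma_i^2/2|,\qquad |M_{i,1}-x\sigma_i^2|,\qquad
 |M_{i,2}-\sigma_i^2|,\qquad \EE|Y_i|^3e^{xY_i}
\]
is at most $\tau_i$. Thus $|M_{i,0}-1|$, $|M_{i,1}|$ and $M_{i,2}$ are at most
$d_i=x^2\sigma_i^2/2+\tau_i$. By \eqref{eq:sigma}, $d_i<0.021$ and
$d_i^2\le0.07\tau_i$. In particular,
\begin{equation}\label{eq:logM}
 |\log M_{i,0}-x^2\sigma_i^2/2|\le2\tau_i .
\end{equation}

Let $\widetilde\PP$ have density $\prod_ie^{xY_i}/M_{i,0}$. The $Y_i$ are
independent under $\widetilde\PP$. The preceding bounds show that the new mean
of $Y_i$ is within $2\tau_i$ of $x\sigma_i^2$, and that its new variance is
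within $2\tau_i$ of $\sigma_i^2$. Its third absolute central moment is at most
$8\tau_i/M_{i,0}\le9\tau_i$. Let $m$ and $v$ be the new mean and variance of
$Z=Y-x$, so that $|m|\le2\tau$ and $|v-1|\le2\tau$. By \eqref{eq:uniform},
\[
 \sup_t|\widetilde\PP(Z\le t)-\Phi(t)|
 \le\frac{0.56\cdot9\tau}{v^{3/2}}+\frac{0.4|m|}{\sqrt v}+\frac{|\log v|}8
 \le7\tau .
\]
The function $e^{-xz}\ind_{\{z\ge0\}}$ has total variation $2$, and its standard
normal expectation is $e^{x^2/2}\Pb(x)\le1/2$. Moreover,
\[
 \PP(Y\ge x)=e^{-x^2}\Bigl(\prod_iM_{i,0}\Bigr)\,
 \widetilde\EE\bigl[e^{-xZ};\,Z\ge0\bigr].
\]
Together with \eqref{eq:logM}, these facts give
\begin{equation}\label{eq:tilted}
 |\PP(Y\ge x)-\Pb(x)|\le16\tau e^{-x^2/2}\le\frac{B}{4x^4}.
\end{equation}
The same proof applies to $\PP(Y>x)$.

\textbf{Bound the tail from below.}
By \eqref{eq:logM} and Markov's inequality, $\PP(Y-Y_i>x)\le2e^{-x^2/2}$. Also
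$\PP(|X_i|>1)\le\ell_i$, and $Y_i=0$ on that event. Therefore
\[
 \PP(S>x)\ge\PP(Y>x)-2\ell e^{-x^2/2}\ge\Pb(x)-\frac{B}{2x^4}.
\]

\textbf{Bound the tail from above.}
We claim that
\begin{equation}\label{eq:small-g}
 g_i(y)\le(1-1/x)\,\psi(y)/x^3,\qquad y>1 .
\end{equation}
By \eqref{eq:sigma}, $s_i^2>0.999$. Apply the second bound in
\eqref{eq:uniform} to $(S-X_i)/s_i$ and use \eqref{eq:numbers}. We obtain
\[
 g_i(y)\le\Pb\bigl((x-y)/s_i\bigr)+0.01/x^3 .
\]
Suppose that $1<y\le x$, and put $\delta=x-y$. The Gaussian term is at most
$\frac12e^{-\delta^2/2}$. If $\delta\le x/2$, then
$(x/y)^3\le e^{3\delta/y}\le e^\delta$, so this term is at most
$\frac12e^{1/2}(y/x)^3<0.83(y/x)^3$. If $\delta>x/2$, it is at most
$\frac12e^{-x^2/8}<0.09/x^3$. In both cases $g_i(y)\le0.84\,\psi(y)/x^3$.
For $x<y\le x+1$ we have $g_i(y)\le0.86$. For $y>x+1$ we have
$(1-1/x)(y/x)^2\ge1$. Since $1-1/x\ge0.875$, this proves \eqref{eq:small-g}.

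On $\{\max_iX_i\le1\}$ we have $S\le Y$. Thus \eqref{eq:split} with $b=1$,
\eqref{eq:tilted} and \eqref{eq:small-g} give
\[
 \PP(S\ge x)\le\Pb(x)+\frac B{4x^4}+\Bigl(1-\frac1x\Bigr)\frac B{x^3}.
\]
The two tail bounds prove the proposition.
\end{proof}

\section{Sums without a large summand}\label{sec:nolarge}

We now estimate the first term of \eqref{eq:split} at the level $a=x/3$. Since
$\EE X_i=0$, we have $\PP(X_i\le a)>0$. Define
\[
 b_i=-\EE(X_i\mid X_i\le a)\ge0,\qquad
 u_i=\EE[(X_i+b_i)^2;\,X_i\le a],\qquad u=\sum_iu_i,
\]
and put $B_{\mathrm s}=\sum_i\EE[X_i^3;\,0<X_i\le a]$. A conditional mean
minimizes the conditional mean square, so
\begin{equation}\label{eq:u}
 u_i\le\EE[(X_i+b)^2;\,X_i\le a]\qquad\text{for every }b\in\R .
\end{equation}
In particular, $u_i\le\sigma_i^2$ and $u\le1$. Since $b_i\ge0$, we also have
$B_{\mathrm s}\le au$.

\begin{lemma}\label{lem:nolarge}
One has
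$T\,\PP(S\ge x,\ \max_iX_i\le a)\le0.78B_{\mathrm s}+\omega u$.
\end{lemma}

\begin{proof}
\textbf{Bound the exponential moment.}
For $\lambda>0$, $b\ge0$ and $y\le a$,
\[
 e^{\lambda y}\le1+\lambda(y+b)+\frac{\lambda^2(y+b)^2}2
 +\frac{y_+^3}{a^3}e^{\lambda a}.
\]
For $y\le-b$, this follows from $e^z\le1+z+z^2/2$ with $z=\lambda(y+b)\le0$.
For $-b\le y\le0$, the left side is at most one. For $y>0$, use the exponential
series. Take $b=b_i$ and integrate over $\{X_i\le a\}$, so that the linear term
vanishes. If $p$ denotes the probability in the lemma, we obtain
\begin{equation}\label{eq:chernoff}
 p\le\exp\Bigl\{-\lambda x+\frac{\lambda^2u}2
 +\frac{B_{\mathrm s}e^{\lambda a}}{a^3}\Bigr\}.
\end{equation}

\textbf{Choose the parameter.}
If $u=0$, then $B_{\mathrm s}=0$, and letting $\lambda\to\infty$ gives $p=0$.
Let $u>0$. If $B_{\mathrm s}e^{\lambda a}\le3a^3$ at $\lambda=x/u$, then
\[
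 p\le e^{3-x^2/(2u)}\le u\,e^{3-x^2/2},
\]
because $1/u-1\ge-\log u$.

Otherwise define $z$ by $B_{\mathrm s}e^z=3a^3$. Then $z<3a^2/u$. Also
$e^z\ge3a^2\ge64/3$, so $z\ge3.06$. Since $B_{\mathrm s}/x^3=e^{-z}/9$, taking
$\lambda=z/a$ in \eqref{eq:chernoff} gives
\[
 p\le\frac{9B_{\mathrm s}}{x^3}
 \exp\Bigl\{3-2z+\frac{uz^2}{2a^2}\Bigr\}.
\]
The exponent is convex in $z$. It is less than $-2.46$ at $z=3.06$, and it
equals $3-3a^2/(2u)<-7$ at $z=3a^2/u$. Thus $p\le0.77B_{\mathrm s}/x^3$.
Multiplying either bound by $T<1.001x^3$ proves the lemma.
\end{proof}

\section{Completing a large summand}\label{sec:large}

Define
\[
 c(y)=\psi(y)\ind_{\{y<0\}}+\tfrac12\psi(y)\ind_{\{y>2x\}},\qquad
 w(y)=\min\{(y/x)^3,\ y/x\}\quad(y>0).
\]
These functions describe how we divide the truncated moment:
\begin{equation}\label{eq:budget}
 y_+^3\ind_{\{y\le a\}}+x^3w(y)\ind_{\{y>a\}}+c(y)\le\psi(y),\qquad y\in\R .
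\end{equation}
Indeed, equality holds for $y\le x$. For $y>x$ we have
$x^3w(y)=(x/y)\psi(y)$.

Fix an index $i$ throughout this section, and put
\[
 W=S-X_i,\qquad s^2=s_i^2,\qquad \mu=\EE W_-=\EE W_+,\qquad
 N=N_i=\sum_{j\ne i}\EE c(X_j).
\]
The next lemma shows that $N$ must be large if $\mu$ is small compared with
$s^2/x$, or if $\mu$ comes from an event of very small probability.

\begin{lemma}\label{lem:negative}
One has
\begin{equation}\label{eq:variance-mu}
 5s^2/x^3\le0.47\mu+0.01N .
\end{equation}
Moreover, if $A\subseteq\{W<0\}$ is an event with $\PP(A)\le\varepsilon$ and
$\mu_A=\EE[W_-;A]>0$, then
\begin{equation}\label{eq:rare}
 N\ge\mu_A\min\{(\mu_A/\varepsilon)^2,16\}-2\mu .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Compare the variance with the first absolute moment.}
In \eqref{eq:stein}, let $f$ be the identity clipped to $[-5x/2,5x/2]$. Each
product on the right is nonnegative. It equals $X_j^2$ when $|V_j|\le x/2$ and
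$|X_j|\le2x$. Chebyshev's inequality gives $\PP(|V_j|\le x/2)\ge15/16$. Since
$\EE|W|=2\mu$, we obtain
\[
 \frac{15}{16}\sum_{j\ne i}\EE[X_j^2;\,|X_j|\le2x]\le5x\mu .
\]
For $|y|>2x$ we have $y^2\le2c(y)/x$. Hence $s^2\le6x\mu+2N/x$, which implies
\eqref{eq:variance-mu} for $x\ge8$.

\textbf{Bound a truncated negative third moment.}
Let $h(t)=t^2$ for $0\le t\le x/2$, and $h(t)=xt-x^2/4$ for $t\ge x/2$. Take
$f(v)=h(v_-)$. This function is convex, its derivative is $2$-Lipschitz, and
$-f'(v)=\min\{2v_-,x\}$. Therefore
\[
 0\le f(v+y)-f(v)-f'(v)y\le\min\{y^2,x|y|\},
\]
and so
\[
 -y\{f(v+y)-f(v)\}\le2v_-y^2+\psi(y)\ind_{\{y<0\}} .
\]
Jensen's inequality gives $\EE(V_j)_-\le\mu$. Thus \eqref{eq:stein} yields
\[
 \EE W_-h(W_-)\le2\mu s^2+N\le2\mu+N .
\]
The function $th(t)$ is convex, and $h$ is increasing. Jensen's inequality on
$A$ therefore bounds the left side from below by $\mu_Ah(\mu_A/\varepsilon)$.
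Since $h(t)\ge\min\{t^2,16\}$, this proves \eqref{eq:rare}.
\end{proof}

We can now bound the second term of \eqref{eq:split}. The negative term below
will supply the exact coefficient $T$ in \eqref{eq:goal}.

\begin{proposition}\label{prop:completion}
For every $y>a$,
\begin{equation}\label{eq:completion}
 g_i(y)\le w(y)\Bigl(1+\frac{5N_i}{8x}-\frac{5s_i^2}{x^4}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta=x-y$ and $\varepsilon=\PP(W<\delta)=1-g_i(y)$.

\textbf{Values well below the threshold: $\delta\ge4/x$.}
The derivative of $(y/x)^3\{1+(x-y)^2\}$ in $y$ has the sign of
$5\delta^2-2x\delta+3$. This quadratic is positive at $\delta=2x/3$ and negative
at $\delta=4/x$. The function thus first increases and then decreases on
$[a,x-4/x]$, so its minimum is at an endpoint. With $z=4/x^2\le1/16$, the
endpoint values are
\[
 \frac{1+4x^2/9}{27}>1.09
 \qquad\text{and}\qquad
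 (1-z)^3(1+4z)\ge1+z-9z^2\ge1+\frac z4 .
\]
Both are at least $1+x^{-2}$. Cantelli's inequality now gives
\[
 g_i(y)\le\frac1{1+\delta^2}\le\frac{w(y)}{1+x^{-2}}\le w(y)(1-5/x^4).
\]

\textbf{Values just below the threshold: $0\le\delta<4/x$.}
Here $w(y)=(1-\delta/x)^3$ lies in $[0.8,1]$ and is at least $1-3\delta/x$. It
is therefore enough to prove
\begin{equation}\label{eq:just-below}
 x\varepsilon+N/2\ge3\delta+5s^2/x^3 .
\end{equation}
The right side is less than $1.51$, so we may assume $\varepsilon<0.19$. Then
$\mu=\EE W_+\ge(1-\varepsilon)\delta$ gives $3\delta\le3.71\mu$. In view of
\eqref{eq:variance-mu}, it remains to show that
\[
 x\varepsilon+0.49N\ge4.18\mu .
\]
This is clear if $\mu=0$. Otherwise $\varepsilon\ge\PP(W<0)>0$. Put
$t=\mu/\varepsilon$ and apply \eqref{eq:rare} with $A=\{W<0\}$. If $t\ge4$, then
$N\ge14\mu$, which suffices. If $t\le4$, the arithmetic--geometric mean
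inequality gives
\[
 \frac{x\varepsilon+0.49N}{\mu}\ge\frac8t+0.49(t^2-2)
 \ge3(7.84)^{1/3}-0.98>4.9 .
\]
This proves \eqref{eq:just-below}.

\textbf{Values above the threshold: $\delta<0$.}
Now $w(y)=1+|\delta|/x$. By \eqref{eq:variance-mu} and $5s^2/x^4<0.01$, it is
enough to prove
\[
 x\varepsilon+0.99|\delta|+0.6N\ge0.47\mu .
\]
This holds if $|\delta|\ge\mu/2$. Otherwise the event $A=\{W<\delta\}$ satisfies
$\mu_A\ge\mu-|\delta|>\mu/2$. If $\varepsilon\ge\mu_A/3$, then
$x\varepsilon\ge4\mu/3$. If $\varepsilon<\mu_A/3$, then \eqref{eq:rare} gives
$N\ge9\mu_A-2\mu\ge5\mu/2$. Either bound suffices.
\end{proof}

\section{A dominant summand and proof of the main theorem}\label{sec:completion}

We first combine the two preceding sections into a sum of terms, each involving
one summand. For $0\le s^2\le1$, define
\[
 J_s(y)=0.78y_+^3\ind_{\{y\le a\}}
 +Tw(y)\Bigl(1-\frac{5s^2}{x^4}\Bigr)\ind_{\{y>a\}}+0.63s^2c(y).
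\]
Since $w(y)\le(y/x)^2$,
\[
 \sum_iT\,\EE[w(X_i);\,X_i>a]\,\frac{5N_i}{8x}
 \le0.63\sum_i\sigma_i^2N_i=0.63\sum_js_j^2\,\EE c(X_j).
\]
Thus \eqref{eq:split} with $b=a$, Lemma~\ref{lem:nolarge} and
Proposition~\ref{prop:completion} give
\begin{equation}\label{eq:master}
 T\,\PP(S\ge x)\le\omega u+\sum_i\EE J_{s_i}(X_i).
\end{equation}
If $s^2\ge1/4$, then $T(1-5s^2/x^4)\le x^3\{1-1/(4x^4)\}$. Hence
\eqref{eq:budget} implies
\begin{equation}\label{eq:nondominant}
 J_s(y)\le\Bigl(1-\frac1{4x^4}\Bigr)\psi(y),\qquad s^2\ge\frac14 .
\end{equation}

For $s^2<1/4$ we use the majorant
\[
 D(y)=\psi(y)+\alpha y-\gamma(y^2-1),\qquad
 \gamma=\frac2{x(1+x^2)},\quad \alpha=\frac3{x^2}-\frac{2\gamma}x .
\]
Here $1.9\le x^3\gamma<2$ and $2.9\le x^2\alpha<3$. Direct expansion gives
\begin{equation}\label{eq:contact}
 D(x)=T,\qquad
 D(y)=\Bigl(y+\frac1x\Bigr)^2\Bigl(|y|+\frac2x-\gamma\Bigr)\quad(-x\le y\le0).
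\end{equation}

\begin{lemma}\label{lem:majorant}
If $s^2\le1/4$, then for every $y\in\R$,
\begin{equation}\label{eq:majorant}
 J_s(y)+\omega\Bigl(y+\frac1x\Bigr)^2\ind_{\{y\le a\}}
 +\frac{s^2(5y^2-1.5)}{x^3}\le D(y).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Negative values.}
For $y<-x$, the left side is at most $0.17xy^2$, while
$D(y)\ge(x-\alpha/x-\gamma)y^2\ge0.9xy^2$.

For $-x\le y\le0$, put $t=x|y|$. By \eqref{eq:contact},
$x^3D(y)\ge(t-1)^2(t+1.9)$. The left side of \eqref{eq:majorant}, multiplied by
$x^3$, equals
\begin{equation}\label{eq:negative-side}
 s^2\bigl(0.63t^3+5t^2/x^2-1.5\bigr)+\omega x(t-1)^2 .
\end{equation}
We have $t^2\le2+2(t-1)^2$ and
\[
 t^3=1.5+(t-1)^2(t+6.5)-\tfrac12(3t-4)^2 .
\]
The bracket in \eqref{eq:negative-side} is therefore at most
$(t-1)^2(0.63t+4.3)$. The whole expression is at most $(t-1)^2(0.16t+1.1)$, as
required.

\textbf{Small positive values.}
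For $0\le y\le a$, we have $\alpha y\ge8.7y^2/x^3$. Hence
$D(y)\ge y^3+\gamma+6.7y^2/x^3$. The left side of \eqref{eq:majorant} is at most
\[
 0.78y^3+2\omega(1+y^2)+1.25y^2/x^3,
\]
and \eqref{eq:numbers} gives the claim.

\textbf{Large values below the threshold.}
For $a<y\le x$, put $t=y/x$. The concave function $\alpha y-\gamma(y^2-1)$ is
positive at $0$ and equals $1/x$ at $x$. Thus $D(y)\ge y^3+t/x$. The left side
of \eqref{eq:majorant} is at most
\[
 y^3+\frac{t^3+5s^2t^2(1-t)}x\le y^3+\frac tx,
\]
because $5s^2t\le1+t$.

\textbf{Values above the threshold.}
For $y\ge x$, put $z=y^2-x^2$. By \eqref{eq:contact},
$D(y)\ge T+(x-\gamma)z$. We also have
\[
 x^3\le Tw(y)\le T+0.51xz,\qquad c(y)\le\tfrac23xz .
\]
The left side of \eqref{eq:majorant} is therefore at most
\[
 T+0.51xz-\frac{5s^2}x+0.11xz+\frac{5s^2y^2}{x^3}
 =T+\Bigl(0.62x+\frac{5s^2}{x^3}\Bigr)z\le D(y).\qedhere
\]
\end{proof}

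\begin{proposition}\label{prop:tail}
If $B\ge B_0$, then $T\,\PP(S\ge x)\le B$.
\end{proposition}

\begin{proof}
\textbf{No dominant summand.}
If $s_i^2\ge1/4$ for every $i$, then \eqref{eq:master} and
\eqref{eq:nondominant} give
\[
 T\,\PP(S\ge x)\le\omega+B-\frac B{4x^4}\le B,
\]
since $B\ge B_0=4x^4\omega$.

\textbf{One dominant summand.}
Otherwise relabel the summands so that $s^2:=s_1^2<1/4$. For $i\ne1$ we have
$s_i^2\ge\sigma_1^2>3/4$, so $\EE J_{s_i}(X_i)\le\EE\psi(X_i)$. By \eqref{eq:u},
\[
 u\le s^2+\EE[(X_1+1/x)^2;\,X_1\le a].
\]
Since $\EE X_1=0$ and $\EE X_1^2=1-s^2>3/4$, we have
\[
 \EE D(X_1)=\EE\psi(X_1)+\gamma s^2,\qquad \EE(5X_1^2-1.5)\ge2.25 .
\]
Taking expectations in \eqref{eq:majorant} now yields
\[
 \omega u+\EE J_s(X_1)
 \le\EE\psi(X_1)+s^2\Bigl(\gamma+\omega-\frac{2.25}{x^3}\Bigr)
 \le\EE\psi(X_1).
\]
Substitution into \eqref{eq:master} completes the proof.
\end{proof}

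\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing every $X_i$ by $-X_i$ if necessary, assume $x\ge8$. Put
$B_*=T/(1+x^2)$. Then \eqref{eq:K} can be written as
\[
 K(x)=\frac1T-\frac{\Pb(x)}{B_*}
 =\frac1{B_*}\Bigl\{\frac1{1+x^2}-\Pb(x)\Bigr\}.
\]
In particular, $1-1/(2x)<x^3K(x)<1$. Note also that $B>0$.

\textbf{Prove the bound.}
If $B\le B_0$, Proposition~\ref{prop:small} gives $\Delta(x)<K(x)B$. Suppose
that $B>B_0$. The error in one direction satisfies
\[
 \Pb(x)-\PP(S>x)\le e^{-x^2/2}<K(x)B_0<K(x)B .
\]
For the other direction, if $B<B_*$, Proposition~\ref{prop:tail} gives
\[
 \PP(S\ge x)-\Pb(x)\le\frac BT-\Pb(x)<K(x)B .
\]
If $B\ge B_*$, Cantelli's inequality gives
\begin{equation}\label{eq:cantelli-case}
 \PP(S\ge x)-\Pb(x)\le\frac1{1+x^2}-\Pb(x)=K(x)B_*\le K(x)B .
\end{equation}
This proves \eqref{eq:main}.

\textbf{Identify the equality case.}
Only \eqref{eq:cantelli-case} allows equality, and then $S$ takes just the
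values $x$ and $-1/x$. A sum of two independent nondegenerate variables has at
least three support points. Hence exactly one summand is nondegenerate, and the
others vanish because they are centered. Conversely, for this configuration
$\PP(S\ge x)=1/(1+x^2)$ and $B=L_3=B_*$. Equality then holds throughout
\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
The assumptions on $q$ give $\min\{|y|/|x|,1\}\le q(y)/q(x)$ for $y\ne0$.
Combining this with \eqref{eq:main} and $K(x)<|x|^{-3}$ proves the first bound
in \eqref{eq:petrov}. The choice $q(y)=|y|^{r-2}$ gives the second.

For optimality, fix $n$ and let $x\to\infty$. Put $b=x+1$ and $p=1/(1+nb^2)$.
Let each summand equal $b$ with probability $p$, and $-1/(nb)$ otherwise. The
summands have mean zero and variance $1/n$. If any of them equals $b$, then
$S>x$. Thus
\[
 \PP(S>x)=1-(1-p)^n\sim x^{-2},\qquad L_r\sim x^{r-2},
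\]
and $x^r\Delta(x)/L_r\to1$.
\end{proof}

\end{document}
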